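# The sharp ionization threshold for the liquid drop model with a nucleus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the isoperimetric problem of Lu and Otto, with Coulomb repulsion and attraction to a point charge $Z$, for every $Z\ge0$ and every volume $V$. A minimizer exists if and only if $V\le V_c(Z)$, where $V_c$ is explicit, and it is then a ball, centered at the nucleus when $Z>0$. The maximal excess charge is
$$V_c(Z)-Z=\tfrac92\left(\tfrac{2Z}5\right)^{1/3}-\tfrac34+O(Z^{-1/3}).$$
In particular, the analogue of the ionization conjecture is false in this model. This answers a question of Frank, Nam and Van Den Bosch.

## 1. Introduction

For $Z\ge 0$ and a measurable set $\Omega\subset\mathbb R^3$ let
$$
\mathcal E_Z(\Omega)=P(\Omega)+D(\Omega)-ZA(\Omega),\qquad
D(\Omega)=\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|},\qquad A(\Omega)=\int_\Omega\frac{dx}{|x|},
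$$
where $P$ is the perimeter. Sets are identified up to null sets. We study
$$E_Z(V)=\inf\{\mathcal E_Z(\Omega):|\Omega|=V\}.$$

### Previous results

Lu and Otto [LO] proved that there is no minimizer if $V\ge Z+C\max(Z^{2/3},1)$. They also proved that, for $Z>0$, the centered ball is the unique minimizer if $V\le Z+c$. Here $C,c>0$ are unspecified universal constants.

To our knowledge, the best nonexistence result for $Z>0$ is due to Frank, Nam and Van Den Bosch [FNV, Theorem 1.4]: if a minimizer exists, then
$$V\le\min\{2Z+8,\ Z+8+CZ^{1/3}\}.$$
They proved the ionization bound $Z+C$ in Thomas–Fermi–Dirac–von Weizsäcker theory, and left open whether the exponent $1/3$ can be improved in the present model. La Manna [L] found the range in which the ball is a local minimizer and also studied its global minimality.

The case $Z=0$ is Gamow's liquid drop model. It was settled recently by Chodosh and Gianocca [CG], after earlier work including [J, FKN, FN, CR]. Balls are the only minimizers for $V\le V_*=5\frac{2-2^{2/3}}{2^{2/3}-1}\approx3.51$, and there is no minimizer for $V>V_*$.

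### New results

Let $B^V$ be the ball of volume $V$ centered at the origin, and let $R(V)=(3V/4\pi)^{1/3}$ be its radius. Put
$$b_Z(V)=\mathcal E_Z(B^V)=\frac{3V}{R(V)}\Big(1+\frac V5-\frac Z2\Big),\qquad b_Z(0)=0 .$$
Define
$$
V_c(Z)=\min_{0<t<1}F_Z(t),\qquad
F_Z(t)=5\,\frac{t^{2/3}+(1-t)^{2/3}-1+\frac Z2\big(1-(1-t)^{2/3}\big)}{1-t^{5/3}-(1-t)^{5/3}} .
$$
The minimum exists because $F_Z\to\infty$ at both endpoints.

**Theorem 1.** *Let $Z\ge0$ and $V>0$.*

1. *If $V\le V_c(Z)$, then $B^V$ is the unique minimizer for $E_Z(V)$ (up to translation if $Z=0$).*
2. *If $V>V_c(Z)$, then $E_Z(V)$ has no minimizer.*
3. *In all cases,*
$$E_Z(V)=\min\Big\{b_Z(W)+\sum_{i=1}^kb_0(m_i):\ k\ge0,\ W\ge0,\ m_i>0,\ W+\sum_{i=1}^k m_i=V\Big\}.$$

**Corollary 2.** *Let $\gamma=\frac92(\frac25)^{1/3}\approx3.316$. As $Z\to\infty$, the largest volume for which a minimizer exists is*
$$V_c(Z)=Z+\gamma Z^{1/3}-\tfrac34+O(Z^{-1/3}).$$

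Thus the exponent $1/3$ in [FNV] is optimal, and no bound $V\le Z+C$ holds. For $Z=0$, Theorem 1 recovers [CG]. It is new for every $Z>0$.

### Method

The main task is to show that every minimizer is a ball. As in [CG], we integrate the Euler–Lagrange equation against the equilibrium measure. The lower bound for the Lagrange multiplier obtained by the argument of [CG] is sharp on balls only when the net charge $V-Z$ is at most $6$. Here the net charge is unbounded. We add three ingredients:

- an upper bound for the capacity with a free parameter, which is an equality on a reference ball for every value of the parameter (Lemma 5);
- a bound for the Lagrange multiplier that does not depend on $Z$ (Lemma 7), which lets us choose a suitable reference ball, in general of volume less than $V$;
- a proof that the singularity of the potential does not lie on the boundary of a minimizer (Lemma 3).

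## 2. Preliminaries

With $R=R(V)$ we have $P(B^V)=3V/R$, $D(B^V)=3V^2/(5R)$ and $A(B^V)=3V/(2R)$. Hence
$$
b_Z'(V)=\frac{V-Z+2}{R},\qquad b_Z''(V)=\frac{2V+Z-2}{3VR},\qquad 3Vb_Z'(V)=2b_Z(V)+3D(B^V).\tag{1}
$$

If $|\Omega|=V$, then $D(\Omega)\le D(B^V)$, with equality only for balls. Also $A(\Omega)\le A(B^V)$, with equality only for $B^V$. See [LL, Chapter 3]. Placing two sets far apart gives the standard inequality (see [LO])
$$E_Z(V)\le E_Z(W)+E_0(V-W),\qquad 0\le W\le V.\tag{2}$$

Write $v_\Omega(x)=\int_\Omega|x-y|^{-1}dy$. We denote by $\nu$ the outer normal, by $\mathrm{II}$ the second fundamental form, and by $H$ the sum of the principal curvatures.

**Lemma 3.** *Let $\Omega$ be a minimizer for $E_Z(V)$. Then $\Omega$ is a bounded connected open set with $C^3$ boundary. If $Z>0$, the origin lies neither on $\partial\Omega$ nor in the unbounded component of $\mathbb R^3\setminus\overline\Omega$. There is $\lambda\in\mathbb R$ such that*
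$$H+v_\Omega-\frac Z{|x|}=\lambda\quad\text{on }\partial\Omega,\tag{3}$$
$$3V\lambda=2\mathcal E_Z(\Omega)+3D(\Omega).\tag{4}$$

*Proof.* In this proof, constants may depend on $\Omega$ and $Z$.

*Step 1: away from the origin.* The potential $\phi=v_\Omega-Z/|x|$ is bounded outside every neighborhood of $0$. By the usual volume-fixing variations, $\Omega$ is therefore a $(\Lambda,r_0)$-minimizer of perimeter outside every such neighborhood [M, Lemma 17.21 and Chapter 21].

The density estimates and regularity theory for these sets [M, Chapters 21–28] show that $\Omega$ is bounded and that $\Sigma=\partial\Omega\setminus\{0\}$ is an embedded $C^{1,\beta}$ surface. Equation (3) holds weakly on $\Sigma$. Since $v_\Omega\in C^{1,\beta}$, Schauder theory gives $\Sigma\in C^{3,\beta}$. If $Z=0$, the origin is not exceptional and all of $\partial\Omega$ is regular.

The second variation is nonnegative (see [BC, Section 3]; the external potential only adds its normal derivative). That is,
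$$
\int_\Sigma|\mathrm{II}|^2\xi^2\le\int_\Sigma\big(|\nabla\xi|^2+\xi^2\,\partial_\nu\phi\big)+\iint_{\Sigma\times\Sigma}\frac{\xi(x)\xi(y)}{|x-y|}\tag{5}
$$
for every smooth $\xi$ that vanishes near $0$ and satisfies $\int_\Sigma\xi=0$.

*Step 2: the origin, for $Z>0$.* By (2),
$$\mathcal E_Z(\Omega)\le\mathcal E_Z(\Omega\setminus B_r(x))+b_0(|B_r|).$$
Since $A(B_r(x))\le2\pi r^2$, this gives
$$P(\Omega;B_r(x))\le4\pi r^2+2\pi Zr^2+b_0(|B_r|)\le Cr^2\qquad(x\in\mathbb R^3,\ r\le1).\tag{6}$$
In particular, $\sup_x\int_\Sigma|x-y|^{-1}d\mathcal H^2(y)<\infty$.

Fix $\zeta\in C_c^\infty(\mathbb R^3\setminus\{0\})$ with $\int_\Sigma\zeta=1$. Let $0\le\eta_r\le1$ be smooth, equal to $0$ on $B_r(0)$ and to $1$ outside $B_{2r}(0)$, with $|\nabla\eta_r|\le C/r$. Use $\xi=\eta_r-(\int_\Sigma\eta_r)\zeta$ in (5).

The right side stays bounded as $r\to0$. For the gradient term and the double integral this follows from (6), and $\nabla v_\Omega$ is bounded. For the remaining term, the field $x/|x|^3$ is divergence free away from $0$, so
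$$\Big|\int_\Sigma\xi^2\,\frac{x\cdot\nu}{|x|^3}\Big|=\Big|\int_\Omega\nabla(\xi^2)\cdot\frac x{|x|^3}\Big|\le C .$$
Hence $\int_\Sigma|\mathrm{II}|^2<\infty$. By (3), $H=Z/|x|+O(1)$, and therefore $\int_\Sigma|x|^{-2}<\infty$.

Suppose that $x_j\in\Sigma$ and $x_j\to0$. In $B_{|x_j|/2}(x_j)$ we have $|H|\le C/|x_j|$. By the monotonicity formula [S, §17], $\Sigma$ has area at least $c|x_j|^2$ in this ball. Each of these balls then contributes a fixed positive amount to $\int_\Sigma|x|^{-2}$, a contradiction. So $0\notin\partial\Omega$, and $\partial\Omega$ is a compact $C^3$ surface.

Comparing $\Omega$ with its translates shows that $v_\Omega$ attains its maximum at $0$. In the unbounded component of $\mathbb R^3\setminus\overline\Omega$, the function $v_\Omega$ is positive, harmonic and tends to zero at infinity. By the strong maximum principle, $0$ is not in that component.

*Step 3: connectedness.* Suppose $\Omega$ is disconnected. Its finitely many components have disjoint closures, so some component $\Omega'$ satisfies $0\notin\overline{\Omega'}$. Let $\Omega''=\Omega\setminus\Omega'$. Let $T=\overline{\Omega''}\cup\{0\}$ if $Z>0$, and $T=\overline{\Omega''}$ if $Z=0$.

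On the open set $Y=\{y:(\overline{\Omega'}+y)\cap T=\emptyset\}$, the energy of $\Omega_y=\Omega''\cup(\Omega'+y)$ equals
$$\text{const}+\int_{\Omega'}\Big(v_{\Omega''}(x+y)-\frac Z{|x+y|}\Big)dx .$$
This is harmonic in $y$ and minimal at $y=0$. It is therefore constant on the component of $Y$ containing $0$.

Let $y_0$ be a boundary point of this component. The sets $\Omega''$ and $\Omega'+y_0$ are disjoint, and $P(\Omega_{y_0})\le P(\Omega')+P(\Omega'')$. By continuity of $D$ and $A$, the set $\Omega_{y_0}$ is a minimizer and this inequality is an equality. So its perimeter measure is the sum of the perimeter measures of the two pieces.

Since $y_0\notin Y$, either that measure has density $2$ at a point where the pieces touch, or $Z>0$ and its support contains $0$. Both possibilities contradict Steps 1 and 2 applied to $\Omega_{y_0}$.

Finally, multiply (3) by $x\cdot\nu$ and integrate. This gives $3V\lambda=\frac d{dt}\mathcal E_Z(t\Omega)|_{t=1}=2P+5D-2ZA$, which is (4). ∎

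## 3. Capacitary estimates

In this section $\Omega$ is a minimizer for $E_Z(V)$. If $Z=0$, we translate it so that $0\in\Omega$.

Let $K$ be the complement of the unbounded component of $\mathbb R^3\setminus\overline\Omega$. Then $K$ is compact and connected, $\partial K\subset\partial\Omega$ with the same outer normal, and $\Omega\cup\{0\}\subset K$.

Let $u$ be the capacitary potential: $u=1$ on $K$, $u$ is harmonic outside $K$, and $u\to0$ at infinity. It is $C^2$ up to $\partial K$ from outside, and $f=|\nabla u|>0$ there by Hopf's lemma. Set
$$\operatorname{Cap}=\frac1{4\pi}\int_{\partial K}f,\qquad I=\frac1{4\pi}\int_{\partial K}f^2,\qquad M=\frac1{4\pi}\int_{\partial K}Hf .$$
Since $u$ is the potential of the equilibrium measure,
$$\frac1{4\pi}\int_{\partial K}\frac{f(x)}{|x-y|}\,d\mathcal H^2(x)=1\qquad(y\in K).\tag{7}$$

The first inequality of the next lemma is due to Agostiniani and Mazzieri [AM], and the second to Chodosh and Gianocca [CG]. We include a proof for completeness.

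**Lemma 4.** $I\ge1$ *and* $M\ge4I-2$.

*Proof.* For a regular value $t\in(0,1)$, define $I(t)$ and $M(t)$ by the same integrals over $\Sigma_t=\{u=t\}$. They tend to $I$ and $M$ as $t\to1$. The expansion of $u$ at infinity gives $I(t)=O(t^2)$ and $M(t)=O(t)$ as $t\to0$.

By the maximum principle, $\{u>t\}$ and $\{u<t\}$ are connected. By the Jordan–Brouwer theorem, each regular $\Sigma_t$ is therefore connected.

The function $f$ is subharmonic outside $K$. Where $f>0$ we have $\nabla f\cdot\nabla u=Hf^2$, and Bochner's formula gives
$$\Delta f=\frac{|\nabla^2u|^2-|\nabla f|^2}{f}\ge f|\mathrm{II}|^2.$$
Apply the divergence theorem to $f\nabla u$ and to $\nabla f$ between regular level sets. With the coarea formula and Sard's theorem this yields
$$I(t)=\int_0^tM(\tau)\,d\tau,\qquad M(t)\ge\int_0^t\Big(\frac1{4\pi}\int_{\Sigma_\tau}|\mathrm{II}|^2\Big)d\tau .$$

Willmore's inequality gives $\int_{\Sigma_\tau}|\mathrm{II}|^2\ge\frac12\int_{\Sigma_\tau}H^2\ge8\pi$. Thus $M(t)\ge2t$, and $I\ge1$.

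The Gauss–Bonnet theorem and $H^2\ge4Hf/\tau-4f^2/\tau^2$ give, for a.e. $\tau$,
$$\frac1{4\pi}\int_{\Sigma_\tau}|\mathrm{II}|^2\ge\frac1{4\pi}\int_{\Sigma_\tau}H^2-2\ge\frac{4M(\tau)}\tau-\frac{4I(\tau)}{\tau^2}-2=\frac d{d\tau}\Big(\frac{4I(\tau)}\tau-2\tau\Big).$$
Integrating over $(0,1)$ gives $M\ge4I-2$. ∎

Integrate (3) against $f/4\pi$ over $\partial K$. By (7) and Lemma 4,
$$\lambda\operatorname{Cap}=M+V-Z\ge V-Z+2+4(I-1).\tag{8}$$

### Comparison with a reference ball

Fix $W\in(0,V]$, to be chosen later. Put
$$B=B^W,\qquad\rho=R(W),\qquad s=|x|/\rho,\qquad m=V-W,\qquad q=W-Z,\qquad c=\operatorname{Cap}/\rho,$$
and
$$p=\rho\,(P(\Omega)-P(B)),\qquad d=\rho\,(D(\Omega)-D(B)),\qquad a=\rho\,(A(\Omega)-A(B)).$$
Finally, put
$$\varepsilon=\rho\,(\mathcal E_Z(\Omega)-b_Z(W))=p+d-Za,\qquad g=d-Wa .$$

As in [J, LO], we expand the Coulomb energy around $B$. The Coulomb kernel is positive definite, so $D(\Omega)-D(B)\ge\int(\chi_\Omega-\chi_B)v_B$. Outside $B$ we have $v_B=W/|x|$. Inside $B$,
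$$\rho\Big(\frac W{|x|}-v_B\Big)=W\Big(\frac1s-\frac{3-s^2}2\Big)=W\,\frac{(1-s)^2(2+s)}{2s}.$$
Therefore
$$g\ge W\int_{B\setminus\Omega}\frac{(1-s)^2}s\,dx\ge0.\tag{9}$$

**Lemma 5.** *For every $\alpha\ge1$,*
$$3W\big[2\alpha(c-1)-(I-1)\big]\le\alpha^2p+2\alpha(\alpha-1)(m-2a)+\frac{2\alpha^2g}W\,\mathbf 1_{\alpha>1}.$$

*Proof.* Let $\psi=\rho^{-1}\big(\alpha-\frac{\alpha-1}s\big)_+$. Then $\psi\ge\alpha/\rho-(\alpha-1)/|x|$. So (7) with $y=0$ gives
$$\frac1{4\pi}\int_{\partial K}f\psi\ge\alpha(c-1)+1.$$
From $f^2\ge2f\psi-\psi^2$ and $\partial K\subset\partial\Omega$ we obtain
$$I\ge2\alpha(c-1)+2-\frac1{4\pi}\int_{\partial\Omega}\psi^2 .$$
Since $\int_{\partial B}\psi^2=4\pi$ and $3W=4\pi\rho^3$, this says
$$3W\big[2\alpha(c-1)-(I-1)\big]\le\rho^3\Big(\int_{\partial\Omega}\psi^2-\int_{\partial B}\psi^2\Big).\tag{10}$$
For $\alpha=1$ the right side equals $p$, and we are done.

Let $\alpha>1$ and $s_0=1-1/\alpha$. Write $\rho^2\psi^2=\alpha^2-h(s)$, where $0\le h\le\alpha^2$. By the divergence theorem,
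$$\rho\int_{\partial\Omega}h\ge\rho\int_{\partial\Omega}h\,\frac{x\cdot\nu}{|x|}=\int_\Omega k(s)\,dx,\qquad k(s)=\frac{(s^2h)'}{s^2}=2\alpha^2\min\Big\{\frac1s,\frac{s_0}{s^2}\Big\}.$$
Equality holds when $\Omega$ is replaced by $B$. So the right side of (10) is at most $\alpha^2p-\int(\chi_\Omega-\chi_B)k$.

Write $k=2\alpha^2s_0(2/s-1)+j$. For $s\ge s_0$,
$$0\le j=2\alpha^2s_0\frac{(1-s)^2}{s^2}\le2\alpha^2\frac{(1-s)^2}s .$$
For $s<s_0$,
$$j=2\alpha^2\,\frac{1-s_0(2-s)}s\le2\alpha^2\frac{(1-s)^2}s .$$
In particular $j\ge0$ outside $B$. Since $\int(\chi_\Omega-\chi_B)(2/s-1)=2a-m$, inequality (9) gives
$$\int(\chi_\Omega-\chi_B)k\ge2\alpha(\alpha-1)(2a-m)-\int_{B\setminus\Omega}j\ge2\alpha(\alpha-1)(2a-m)-\frac{2\alpha^2g}W .\qquad∎$$

We now fix the parameters
$$\mu=\lambda\rho,\qquad\delta=q+2-\mu=\rho\,(b_Z'(W)-\lambda),\qquad\alpha=\max\{1,\mu/8\},\qquad N=\alpha q+4(\alpha-1).\tag{11}$$

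**Proposition 6.** *Assume $\mu>0$. If $\mu>8$, assume also that $Z\ge6-32/\mu$. Then*
$$(6W-\mu N)\,\delta+6Wm\le\mu\Big[\alpha\varepsilon+2(\alpha-1)m+\frac NW\Big(\frac{2\varepsilon}3-\mu m\Big)\Big].\tag{12}$$

*Proof.* Inequality (8) reads $m+\delta\le\mu(c-1)-4(I-1)$. Since $I\ge1$ and $\mu/(2\alpha)\le4$,
$$m+\delta\le\frac\mu{2\alpha}\big[2\alpha(c-1)-(I-1)\big].$$
Apply Lemma 5, and substitute $a=(d-g)/W$ and $p=\varepsilon-(qd+Zg)/W$. This gives
$$6W(m+\delta)\le\mu\Big[\alpha\varepsilon+2(\alpha-1)m-\frac{Nd}W+\frac gW\big(4(\alpha-1)+2\alpha\mathbf 1_{\alpha>1}-\alpha Z\big)\Big].$$
The coefficient of $g/W$ is $-Z$ if $\mu\le8$, and $\alpha(6-32/\mu-Z)$ if $\mu>8$. It is nonpositive in both cases, so by (9) this term can be dropped.

Now subtract the last identity in (1), taken at volume $W$, from (4), and multiply by $\rho$. We get $3V\mu-3W(q+2)=2\varepsilon+3d$, that is,
$$d=\mu m-W\delta-\tfrac23\varepsilon.$$
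Substituting this proves (12). ∎

## 4. The Lagrange multiplier and the reference volume

Let $e_*=b_0(5/2)/(5/2)$. Then
$$e_*R(V)=\gamma V^{1/3}\quad\text{for all }V>0,\qquad\gamma^3=\tfrac{729}{20}=36.45,\qquad\gamma>3.3 .$$

**Lemma 7.** *Let $G$ be a set of finite perimeter and volume $V\ge7/2$, and let $G_\sigma=(1-\sigma/V)^{1/3}G$. Suppose that*
$$\mathcal E_Z(G)\le\mathcal E_Z(G_{5/2})+\tfrac52e_*.$$
*Then*
$$X:=R(V)\,\frac{2\mathcal E_Z(G)+3D(G)}{3V}\le\frac54+\gamma\Big(V-\frac{11}{10}\Big)^{1/3}.$$

*Proof.* We may assume $X\ge5/2$. With $t=1-\sigma/V$,
$$\mathcal E_Z(G_\sigma)=t^{2/3}\big(\mathcal E_Z(G)-D(G)\big)+t^{5/3}D(G).$$
Since $D(G)\le3V^2/(5R(V))$,
$$-\frac d{d\sigma}\mathcal E_Z(G_\sigma)=t^{-1/3}\Big(\frac X{R(V)}-\frac{5D(G)}{3V^2}\,\sigma\Big)\ge\frac{X-\sigma}{R(V-\sigma)} .$$
The hypothesis therefore gives
$$\frac25\int_0^{5/2}(X-\sigma)(V-\sigma)^{-1/3}\,d\sigma\le\gamma.$$

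Put $U=V-5/4\ge9/4$. By convexity, $(V-\sigma)^{-1/3}\ge U^{-1/3}\big(1+\frac{\sigma-5/4}{3U}\big)$. Inserting this and integrating,
$$X\le\frac54+\gamma U^{1/3}+\frac{25}{144\,U}.$$
Let $U'=U+\frac3{20}=V-\frac{11}{10}$. Then $U'\le\frac{16}{15}U$ and $(U')^{1/3}\ge\frac43$, so $(U')^{2/3}\le\frac45U$. Hence
$$\gamma(U')^{1/3}-\gamma U^{1/3}\ge\frac\gamma{20(U')^{2/3}}\ge\frac\gamma{16\,U}>\frac{25}{144\,U}.\qquad∎$$

By (1), $b_Z$ is strictly convex on $[1,\infty)$. So $b_Z(V)-b_Z(V-5/2)$ is strictly increasing for $V\ge7/2$, and it tends to infinity. At $V=7/2$ it is less than $\frac52e_*$, because
$$R(1)\big(b_Z(\tfrac72)-b_Z(1)\big)\le R(1)\big(b_0(\tfrac72)-b_0(1)\big)=5.1\cdot3.5^{2/3}-3.6<8.2<\tfrac52\gamma .$$
Hence there is a unique $V_1=V_1(Z)>7/2$ with
$$b_Z(V_1)=b_Z(V_1-\tfrac52)+\tfrac52e_* .$$

**Lemma 8.** *Write $q=W-Z$ and $w=\gamma W^{1/3}$.*

(i) *If $7/2\le W\le V_1$, then $q+2\le\frac54+\gamma(W-\frac{11}{10})^{1/3}\le w+\frac54$.*

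(ii) *If $\lambda$ is the multiplier of a minimizer of volume $V\ge7/2$, and $0<W\le V$, then $\lambda R(W)\le w+\frac54$.*

(iii) *If $V\ge W\ge V_1$, then $q+2\ge w$ and $E_Z(V)\le b_Z(W)+e_*(V-W)$.*

*Proof.* For (i), apply Lemma 7 to $B^W$ and use (1).

For (ii), the minimizer satisfies the hypothesis of Lemma 7 by (2). By (4), $\lambda R(V)\le\frac54+\gamma V^{1/3}$. Multiply by $(W/V)^{1/3}\le1$.

For (iii), the function $\ell(U)=b_Z(U)-e_*U$ is convex on $[1,\infty)$ and takes equal values at $V_1-\frac52$ and $V_1$. So $\ell'(W)\ge0$, which is the inequality $q+2\ge w$.

Choose an integer $k\ge0$ with $V'=V-\frac52k\in(V_1-\frac52,V_1]$. Convexity gives $\ell(V')\le\ell(V_1)\le\ell(W)$. By (2),
$$E_Z(V)\le b_Z(V')+kb_0(\tfrac52)=\ell(V')+e_*V\le\ell(W)+e_*V.\qquad∎$$

The next lemma verifies the signs needed in Proposition 6.

**Lemma 9.** *Let $W>0$, $q=W-Z\ge0$, $w=\gamma W^{1/3}$ and $0<\mu\le q+2$. Define $\alpha$ and $N$ by (11).*

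(a) *If $\mu>8$ and $q+2\le w+\frac54$, then $Z\ge6-32/\mu$.*

(b) *If $W\le V_1$, then $\mu N<6W$.*

(c) *If $W\ge\frac72$ and $w\le q+2\le w+\frac54$, then*
$$S:=\mu\Big[\alpha w+2(\alpha-1)+\frac NW\Big(\frac{2w}3-\mu\Big)\Big]<6W .$$

*Proof.* Put $X=q+2$.

**(a)** We have $Z=W+2-X\ge\frac{20}{729}(X-\frac54)^3+2-X$. This function is convex for $X\ge8$. At $X=8$ it has value $39/16$ and slope $11/4$. Hence
$$Z\ge2+(X-8)\ge2+\frac{4(\mu-8)}\mu=6-\frac{32}\mu.$$

**(b)** For fixed $q\ge0$, the product $\mu N$ is nondecreasing in $\mu$. So we may take $\mu=X$. If $X<6$, then $\mu N=Xq<6W$, because $q\le W$.

If $X\ge6$, then $W\ge4$, and Lemma 8(i) gives
$$6W\ge6.6+\tfrac{40}{243}\big(X-\tfrac54\big)^3.\tag{13}$$

For $6\le X\le8$ we have $\mu N=X(X-2)$. The right side of (13) minus $X(X-2)$ is convex on this interval. At $X=6$ its value exceeds $0.2$ and its slope exceeds $1$. So it is positive.

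For $X\ge8$ we have $8\mu N=X^3+2X^2-32X$. Put $z=X-12\ge-4$. Using (13) and $\frac{320}{243}>1.3$,
$$
\begin{aligned}
8(6W-\mu N)&\ge0.3X^3-7X^2+38X+50\\
&=0.3z^3+3.8z^2-0.4z+16.4\\
&\ge2.6z^2-0.4z+16.4>0 .
\end{aligned}
$$

**(c)** Here $w>5$ and $6W=\frac{40}{243}w^3$.

*First let $\mu\le8$.* Put $\tau=q/W\in(0,1]$. Then
$$S=\mu\Big[w+\tau\Big(\frac{2w}3-\mu\Big)\Big]\le w^2\,\frac{(1+2\tau/3)^2}{4\tau}.$$
The last expression is decreasing in $\tau\in(0,1]$. Moreover $\tau\ge\gamma^3(w-2)/w^3$, and this lower bound is decreasing in $w$.

- If $5<w\le6$, then $\tau\ge\frac23$, and $S\le\frac{169}{216}w^2<\frac{200}{243}w^2<6W$.
- If $6\le w\le7$, then $\tau\ge\frac12$, and $S\le\frac89w^2<\frac{240}{243}w^2\le6W$.
- If $w\ge7$ and $\mu\ge2w/3$, then $S\le8w<6W$, because $w^2>48.6$.
- If $w\ge7$ and $\mu\le2w/3$, then $S\le\frac{10}9w^2<\frac{280}{243}w^2\le6W$.

*Now let $\mu>8$.* Then $\alpha=\mu/8$, and
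$$8S=\mu^2w+2\mu(\mu-8)+\frac{8\mu N}W\Big(\frac{2w}3-\mu\Big).$$
Since $48W>1.3w^3$, it suffices to prove $8S\le1.3w^3$.

- If $\mu\le2w/3$, then $w>12$ and $W>3w>q+4$. Hence $N\le\alpha(q+4)\le\alpha W$, and
$$8S\le\mu^2\big(\tfrac53w+2\big)\le\tfrac49\cdot\tfrac{11}6\,w^3<w^3.$$
- If $2w/3\le\mu\le w$, then $8S\le w^3+2w(w-8)<1.3w^3$, because $0.3w^2-2w+16>0$.
- If $w\le\mu\le w+\frac54$, then $N\ge\alpha(w-2)$ gives
$$\frac{8\mu N}W\Big(\mu-\frac{2w}3\Big)\ge\frac{w^3(w-2)}{3W}\ge12(w-2).$$
Therefore
$$
\begin{aligned}
8S&\le w\big(w+\tfrac54\big)^2+2\big(w+\tfrac54\big)\big(w-\tfrac{27}4\big)-12(w-2)\\
&=w^3+\tfrac92w^2-\tfrac{343}{16}w+\tfrac{57}8\\
&\le w^3+\tfrac92w^2-20w<1.3w^3 .
\end{aligned}
$$
The last step holds because $0.3w^2-4.5w+20$ has negative discriminant. ∎

## 5. Every minimizer is a ball

**Theorem 10.** *Let $Z\ge0$ and $V>0$. Every minimizer for $E_Z(V)$ is a ball. If $Z>0$, it is $B^V$.*

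*Proof.* The second statement follows from the first, since $B^V$ is the unique maximizer of $A$ at volume $V$. Suppose that a minimizer $\Omega$ is not a ball.

If $V\le Z$, take $W=V$ in Section 3. Then $p>0$ by the isoperimetric inequality, $g\ge0$, and $a\le0$. So
$$\varepsilon=p+g+(V-Z)a>0,$$
which contradicts minimality.

Now let $V>Z$. By (8), $\lambda>0$. Since $\mathcal E_Z(\Omega)\le b_Z(V)$ and $D(\Omega)<D(B^V)$, identities (1) and (4) give
$$0<\lambda<b_Z'(V).$$

*Case 1: $V\le V_1$.* Take $W=V$. Then $m=0$, $\delta>0$, $\varepsilon\le0$ and $N>0$.

If $\mu>8$, then $W\ge q>6$, so Lemma 8(i) and Lemma 9(a) give $Z\ge6-32/\mu$. Thus Proposition 6 applies, and it yields $(6W-\mu N)\delta\le0$. This contradicts Lemma 9(b).

*Case 2: $V>V_1$.* Choose the reference volume as follows.

- If $\lambda\le b_Z'(V_1)$, take $W=V_1$. Then $\delta\ge0$, and Lemma 8(i) gives $q+2\le w+\frac54$.
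- Otherwise, take $W\in(V_1,V)$ with $b_Z'(W)=\lambda$. Then $\delta=0$, and Lemma 8(ii) gives $q+2=\mu\le w+\frac54$.

For either choice, $m>0$. Lemma 8(iii) gives $q+2\ge w>5$, so $q>0$ and $N>0$. It also gives $\varepsilon\le\rho e_*m=wm$.

Moreover $(6W-\mu N)\delta\ge0$. For the first choice this follows from Lemma 9(b), and for the second from $\delta=0$.

By Lemma 9(a), Proposition 6 applies. The right side of (12) is increasing in $\varepsilon$, so we may replace $\varepsilon$ by $wm$. We obtain
$$6Wm\le Sm.$$
This contradicts Lemma 9(c). ∎

## 6. The threshold

### Proof of Theorem 1

*Part 3.* Let $\Omega_n$ be a minimizing sequence for $E_Z(V)$. Since $A(\Omega_n)\le A(B^V)$, the perimeters are bounded. Along a subsequence, $\Omega_n\to\Omega_\infty$ in $L^1_{\rm loc}$. Let $W=|\Omega_\infty|\in[0,V]$.

Choose $L_n\to\infty$ so slowly that $|(\Omega_n\triangle\Omega_\infty)\cap B_{L_n+1}(0)|\to0$. Then $|\Omega_n\cap\{L_n<|x|<L_n+1\}|\to0$. By the coarea formula there are radii $r_n\in(L_n,L_n+1)$ such that the sets
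$$\Omega_n'=\Omega_n\cap B_{r_n}(0),\qquad\Omega_n''=\Omega_n\setminus B_{r_n}(0)$$
satisfy $P(\Omega_n')+P(\Omega_n'')\le P(\Omega_n)+o(1)$.

We also have $\Omega_n'\to\Omega_\infty$ in $L^1$, $D(\Omega_n')+D(\Omega_n'')\le D(\Omega_n)$, and $A(\Omega_n'')\le V/r_n\to0$. Under $L^1$ convergence, $P$ is lower semicontinuous and $D$, $A$ are continuous. The function $E_0$ is continuous by scaling. Hence
$$E_Z(V)\ge\mathcal E_Z(\Omega_\infty)+E_0(V-W).$$
By (2), equality holds and $\Omega_\infty$ is a minimizer for $E_Z(W)$; it is empty if $W=0$. Theorem 10 now gives
$$E_Z(V)=b_Z(W)+E_0(V-W).$$

Knüpfer, Muratov and Novaga proved that generalized minimizers exist when there is no nucleus [KMN, Definition 4.3 and Theorem 4.5]. Precisely, for every $m>0$ there are finitely many $m_i>0$ with $\sum m_i=m$ such that each $E_0(m_i)$ is attained and $E_0(m)=\sum E_0(m_i)$.

By Theorem 10 with $Z=0$, or by [CG], $E_0(m_i)=b_0(m_i)$. Therefore
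$$E_Z(V)=b_Z(W)+\sum_{i=1}^kb_0(m_i),\qquad W+\sum_{i=1}^km_i=V.\tag{14}$$
By (2), every sum of this form is at least $E_Z(V)$. This proves part 3.

*Parts 1 and 2.* For $U>0$ and $0<t<1$, direct substitution gives
$$b_Z((1-t)U)+b_0(tU)-b_Z(U)=\frac{3U}{5R(U)}\big(1-t^{5/3}-(1-t)^{5/3}\big)\big(F_Z(t)-U\big).\tag{15}$$

Let $V\le V_c(Z)$. The left side of (15) is then nonnegative for all $U\le V$ and all $t\in[0,1]$, the endpoints being trivial. So we can merge the volumes $m_i$ in (14) into $W$, one at a time, without increasing the sum. This gives $b_Z(V)\le E_Z(V)$. Thus $B^V$ is a minimizer, and uniqueness follows from Theorem 10.

Let $V>V_c(Z)$. Then (15) with $U=V$ is negative for some $t$. By (2), $E_Z(V)<b_Z(V)$. By Theorem 10, no minimizer exists. ∎

### Proof of Corollary 2

Write $F_Z=F_0+Z\Phi$ and $s=t^{1/3}$. Taylor expansion at $t=0$ gives
$$F_0=\frac3s-2+O(s),\qquad\Phi=1+\frac35s^2+\frac12s^3+O(s^4).\tag{16}$$

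We also need lower bounds on all of $(0,1)$. The function $sF_0$ is positive and continuous, with limits $3$ and $\infty$ at the endpoints. So $F_0\ge c_0/s$ for some $c_0>0$. The inequalities
$$\tfrac52\big(1-(1-t)^{2/3}\big)\ge1-(1-t)^{5/3},\qquad1-(1-t)^{5/3}\le\tfrac53t$$
give $\Phi\ge1+\frac35s^2$.

Taking $t=1/Z$ in (16) shows that $V_c(Z)-Z\le CZ^{1/3}$ for large $Z$. By the two lower bounds, at a minimum point of $F_Z$ the number $\sigma=sZ^{1/3}$ stays in a fixed compact subset of $(0,\infty)$. Uniformly on such sets, (16) gives
$$F_Z-Z=Z^{1/3}\Big(\frac3\sigma+\frac35\sigma^2\Big)-2+\frac{\sigma^3}2+O(Z^{-1/3}).$$

The function $3/\sigma+3\sigma^2/5$ is uniformly convex. Its minimum is $\gamma$, attained at $\sigma^3=5/2$. Therefore
$$V_c(Z)-Z=\gamma Z^{1/3}-2+\tfrac54+O(Z^{-1/3}).\qquad∎$$
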